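\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Der}{{\rm Der}\,}
\newcommand{\Sing}{{\rm Sing}\,}
\newcommand{\ad}{{\rm ad}\,}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
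\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On the module categories of vertex algebras\\ associated with vertex algebroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li and Yamskulna showed that the graded simple modules for the vertex algebra $V_B$ of a vertex $A$-algebroid $B$ correspond to the simple modules for the Lie algebroid $T=B/A\partial A$. We pass from simple modules to module categories. For every $B$ we construct a functor from $\N$-graded $V_B$-modules to modules for an affinization of $T$, and we prove that it is an equivalence exactly when $B$ is regular. For finitely generated $A$, we describe each graded simple module, after localization, as a Fock space tensored with a module for an affine Lie algebra. We also determine all $B$ over such $A$, regular or not, for which the correspondence of Li and Yamskulna comes from an equivalence with the category of $T$-modules.
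\end{abstract}

\section{Introduction}

The two lowest homogeneous subspaces of an $\N$-graded vertex algebra form a commutative algebra $A$ and a vertex $A$-algebroid $B$. Conversely, Gorbounov, Malikov and Schechtman [GMS] attached to each such pair an $\N$-graded vertex algebra $V_B$. This family contains the universal affine vertex algebras, for which $A=\C$, and the algebras of chiral differential operators. The main theorem of Li and Yamskulna [LY1] states that the $\N$-graded simple $V_B$-modules are the modules $L(U)$, where $U$ runs through the simple modules for the Lie algebroid $T=B/A\partial A$. Here $L(U)$ is the quotient of a generalized Verma module $M_B(U)$ by its maximal graded submodule. That theorem does not give the structure of $L(U)$, and it does not concern modules that are not simple.

The classification was extended to twisted modules in [LY2]. Equivalences of categories have been obtained for special algebroids. Malikov and Schechtman [MS] treated the chiral de Rham complex, and Arakawa, Chebotarov and Malikov [ACM] treated twisted chiral differential operators with a fixed central character. The closest result to ours is due to Chebotarov [Ch]. For transitive algebroids on a smooth variety whose isotropy Lie algebra is abelian of finite rank, he identified certain categories of modules with fixed characters with categories of twisted $D$-modules. In another direction, Gao and Liu [GL] showed for vertex operator algebras of CFT type that induction from the Zhu algebra is an equivalence precisely when the strong identity condition of [DGK] holds. This condition holds for Heisenberg algebras and $\beta\gamma$ systems (see [BFOY, Ca]), and it fails for various affine vertex algebras of simple Lie algebras [Ca, GL].

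In this paper we prove three theorems. Let $\h$ be the kernel of the anchor of $T$, and let $\hat T$ be the Lie algebroid obtained by replacing $\h$ with its affinization. For every $B$ we define a functor $\R$ from $\N$-graded $V_B$-modules to $\N$-graded $\hat T$-modules of level one. Its degree zero part is the functor $W\mapsto W(0)$ of [LY1]. Theorem \ref{tregular} states that $\R$ is an equivalence if and only if $B$ is {\em regular}, meaning that $A\partial A$ is finitely generated projective and $T$ maps onto its dual. Nothing is assumed about $A$ or $\h$, and no character is fixed. The theorem covers all transitive algebroids on smooth affine varieties, and the equivalence also holds for modules that are filtered rather than graded.

The other two theorems hold for all $B$ over a finitely generated algebra $A$. Theorem \ref{tsimple} shows that each $L(U)$, after a localization that kills no vector, is a $\beta\gamma$ Fock space tensored with a module for an affine Lie algebra. Theorem \ref{tmain} determines when $U\mapsto M_B(U)$ is an equivalence of categories. This happens if and only if $T$ is finitely generated and, at every invariant prime of $A$, the pairing is nondegenerate and the isotropy Lie algebra acts nilpotently on itself and on the conormal space. It is also equivalent to the finite generation of $T$ together with the equality $M_B(U)=L(U)$ for all simple $U$. The algebroids so obtained include nonabelian Lie algebras, as well as algebroids whose anchor does not have constant rank. An example shows that the criterion fails if the hypothesis on $A$ is dropped.

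We should point out the sources of our methods. The view of such equivalences as loop space versions of Kashiwara's lemma is explained in [Ch]. Our free field realization is in the spirit of the Gelfand--Kazhdan formal geometry used in [MSV], and the passage to a transversal algebroid imitates Weinstein's splitting theorem in Poisson geometry. We do not treat modules without singular vectors, and we do not compute the characters of the affine modules occurring in Theorem \ref{tsimple}.

Section 2 contains preliminaries on modules and localization. In Section 3 we construct the functor $\R$ and prove the first theorem. Section 4 contains the other two theorems and some examples.

\section{Vertex algebroids, modules and localization}

In this section we fix notation, recall what we need from [LY1], and discuss localization and frames.

Let $A$ be a unital commutative associative algebra over $\C$, let $B$ be a vertex $A$-algebroid, and set $V=V_B$ (see [GMS, LY1]). Thus $V_{(0)}=A$, $V_{(1)}=B$, and the operations of the algebroid are
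$$a*b=a_{-1}b,\quad \partial a=a_{-2}{\bf 1},\quad [b,b']=b_0b',\quad \<b,b'\>=b_1b',\quad \pi(b)(a)=b_0a.$$
We write $b(a)$ for $\pi(b)(a)$. We shall often use the identities
\begin{gather}
\<\partial a,b\>=b(a),\quad \pi(a*b)=a\pi(b),\quad \<a*b,b'\>=a\<b,b'\>-b(b'(a)),\label{eid1}\\
b_{-1}a=a*b+\partial(b(a)),\quad \<b',b_{-1}a\>=a\<b',b\>+[b',b](a).\label{eid2}
\end{gather}
Set
$$\Omega=A\partial A,\qquad T=B/\Omega,\qquad \h=\ker\pi/\Omega,\qquad F=\pi(B).$$
These are $A$-modules, and $T$ is a Lie $A$-algebroid. The pairing induces an $A$-bilinear pairing $F\times\Omega\to A$ and a $T$-invariant symmetric $A$-bilinear form $\kappa$ on $\h$. A {\em $T$-module} means a module for this Lie algebroid.

For $a\in A$ and $b\in B$ put $a[n]=a_{n-1}$ and $b[n]=b_n$. These {\em modes} lower degrees by $n$. By [LY1, Theorem 3.7, Proposition 4.10], a $V$-module is the same as a space with restricted operators $a[n]$, $b[n]$ such that
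\begin{equation}\label{eR1}
\begin{gathered}
{}[a[m],a'[n]]=0,\qquad [b[m],a[n]]=b(a)[m+n],\qquad (\partial a)[n]=-na[n],\\
[b[m],b'[n]]=[b,b'][m+n]+m\<b,b'\>[m+n],
\end{gathered}
\end{equation}
and
\begin{equation}\label{eR2}
\begin{gathered}
1[n]=\delta_{n,0},\qquad (aa')[n]=\sum_k a[k]a'[n-k],\\
(a*b)[n]=\sum_{k\le 0}a[k]b[n-k]+\sum_{k>0}b[n-k]a[k].
\end{gathered}
\end{equation}
Call a $V$-module {\em filtered} if it is the union of subspaces $W_0\subset W_1\subset\cdots$ with $v[m]W_n\subset W_{n-m}$ for $v\in A\oplus B$, where $W_n=0$ for $n<0$. In Sections 2 and 3, ``module'' may be read throughout either as ``$\N$-graded module'', with degree-preserving maps, or as ``filtered module'', with all homomorphisms. We allow $W(0)=0$.

A vector is {\em singular} if all modes $v[n]$ with $n>0$ kill it. The singular vectors of $W$ form a $T$-module $\Sing W$. For graded $W$, let $G(W)$ be the submodule generated by $W(0)$, and let $J(W)$ be the largest graded submodule with $J(W)(0)=0$. Thus $J(W)=0$ if and only if $\Sing W=W(0)$.

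For a $T$-module $U$, the module $M_B(U)$ of [LY1, Section 4] is induced from $U$ subject to (\ref{eR2}). The functor $M_B$ is left adjoint to ${\rm Sing}$, we have $M_B(U)(0)=U$, and $L(U)=M_B(U)/J(M_B(U))$. The proof of [LY1, Proposition 4.11] shows that all relations in $M_B(U)$ are obtained by applying raising modes to the relations (\ref{eR2}) on $U$, and that there are none in degree zero. Hence $M_B(U)(1)$ is the quotient of $B\otimes_\C U$ by the relations
\begin{equation}\label{edegree1}
(b_{-1}a)\otimes w=b\otimes aw+\partial a\otimes bw\qquad(a\in A,\ b\in B,\ w\in U),
\end{equation}
where $b\otimes w$ stands for $b[-1]w$.

An ideal $\fa$ of $A$ is {\em invariant} if $B(\fa)\subset\fa$. In that case the span $\fa W$ of the vectors $a[n]w$ with $a\in\fa$ is a submodule of $W$. We write $\fa^{(l)}W$ for the result of repeating this operation $l$ times. The submodule $\fa V$ is an ideal, and $V/\fa V$ begins with $A/\fa$ and the vertex algebroid $B/(\fa*B+A\partial\fa)$, whose Lie algebroid is $T/\fa T$.

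The following localization is well known (cf. [MSV, Bo]).

\begin{lem}\label{llocal}
Let $\Sigma\subset A$ be multiplicatively closed. For a module $W$, let $W_\Sigma$ be its localization with respect to the commuting operators $s[0]$, $s\in\Sigma$. Then $W_\Sigma$ is a module, and $B_\Sigma=(V_\Sigma)_{(1)}$ is a vertex $A_\Sigma$-algebroid with associated modules $\Omega_\Sigma$ and $T_\Sigma$. The modules for $B_\Sigma$ are exactly the $V$-modules on which all $s[0]$ are bijective. For such a graded module, $G$ and $J$ are the same over $B$ and over $B_\Sigma$.
\end{lem}

\begin{proof}
Every product of modes is killed by a power of $\ad s[0]$. So the modes extend to $W_\Sigma$ by the Leibniz rule, and (\ref{eR1}) and (\ref{eR2}) persist. If $s[0]$ is bijective on $W$, then
$$\sum_{k\ge0}(-1)^ks[0]^{-k-1}\bigl(Y_W(s,z)-s[0]\bigr)^k$$
is a field inverse to $Y_W(s,z)$, since each coefficient acts on each vector by a finite sum. These fields and those of $V$ are mutually local, so by [Li] they generate a vertex algebra $\tilde V$ acting on $W$. Conversely, when $Y(s,z)$ has such an inverse, $s[0]$ is bijective, because $\sum_{k\ne0}s[k]s^{-1}[-k]$ is locally nilpotent. Applying this to $\tilde V$, we extend the map $V\to\tilde V$ to $V_\Sigma$. The extension is onto, as its image is stable under the new fields. If $W$ has $V_\Sigma$ as a summand, evaluation on the vacuum shows that it is also injective. Thus $V_\Sigma$ is a vertex algebra acting on every module on which the $s[0]$ are bijective, and by (\ref{eR2}) this action is determined by that of $V$. The claims on $\Omega$ and $T$ follow from exactness of localization. The Leibniz rule shows that $G(W)$ and $J(W)$ are stable under $s[0]^{-1}$.
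\end{proof}

We use the subscripts $f$ and $\fp$ for the usual localizations at an element and at a prime.

\begin{de}
A {\em frame} of size $r$ consists of $x_1,\dots,x_r\in A$ and $\tau_1,\dots,\tau_r\in B$ with $\tau_i(x_j)=\delta_{ij}$. Given a frame, set
$$B^x=\{b\in B\mid b(x_1)=\cdots=b(x_r)=0\},\qquad B'=B^x\Big/\sum_iA*\partial x_i.$$
\end{de}

The space $B^x$ is a vertex $A$-subalgebroid, and $\sum_iA*\partial x_i$ is an ideal of it in the radical of its pairing. So $B'$ is a vertex $A$-algebroid, with Lie algebroid $T'=B^x/\Omega$. We have
\begin{equation}\label{eframe}
B=B^x\oplus\bigoplus_iA*\tau_i,\qquad T=T'\oplus\bigoplus_iA\tau_i,\qquad [\tau_i,B^x]\subset B^x.
\end{equation}
The last inclusion shows that {\em the ideal generated by $B^x(A)$ is invariant}.

\begin{lem}\label{lframe}
Suppose that $F$ is a finitely generated $A$-module, as is the case when the algebra $A$ is finitely generated. For every prime $\fq$ there are $f\notin\fq$ and a frame of $B_f$ with $B_f^x(A_f)\subset\fq A_f$.
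\end{lem}

\begin{proof}
Choose $x_j\in A$ and $\tau_i\in B$, $1\le i,j\le r$, with $f=\det(\tau_i(x_j))\notin\fq$ and $r$ maximal. This is possible since $r$ is at most the number of generators of $F$. Inverting the matrix gives a frame of $B_f$. If $b\in B_f^x$ and $b(a)\notin\fq A_f$, then adjoining $b$ and $a$ and clearing denominators contradicts maximality.
\end{proof}

\section{Affinized Lie algebroids and the reduction functor}

In this section we define the functor $\R$, study its analogue for a frame, and determine when $\R$ is an equivalence.

Set
$$\hat T=T\oplus\bigoplus_{n\ne0}\h t^n\oplus A{\bf k},$$
and identify $\h t^0$ with $\h\subset T$. Extend the anchor by zero, let $A{\bf k}$ commute with itself and with all $\h t^n$, and define
\begin{gather*}
[\tau,\xi t^n]=[\tau,\xi]t^n,\qquad [\tau,a{\bf k}]=\tau(a){\bf k},\\
[\xi t^m,\xi't^n]=[\xi,\xi']t^{m+n}+m\delta_{m+n,0}\kappa(\xi,\xi'){\bf k}
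\end{gather*}
for $\tau\in T$ and $\xi,\xi'\in\h$. Since $\kappa$ is invariant, $\hat T$ is a Lie $A$-algebroid. All $\hat T$-modules are assumed to be of level one, that is, ${\bf k}=1$, and to be $\N$-graded or filtered, with $\xi t^n$ of degree $-n$.

For a $V$-module $W$ set
$$W^+=\{w\in W\mid a[n]w=0\mbox{ for }a\in A,\ n>0\},\qquad \R(W)=W^+\Big/\sum_{a\in A,\,n>0}a[-n]W^+.$$
In the graded case $\R(W)(0)=W(0)$.

\begin{prop}
The space $\R(W)$ is a $\hat T$-module, on which $a$, $b+\Omega$ and $\xi t^n$ act as $a[0]$, $b[0]$ and $\xi[n]$.
\end{prop}

\begin{proof}
The modes of $A\oplus\ker\pi$ commute with those of $A$, and $[b[0],a[n]]=b(a)[n]$. So all these operators act on $\R(W)$. There $a[n]=0$ for $n\ne0$. By (\ref{eR2}), all modes of $\Omega$ act as zero, and $(a*\xi)[n]=a[0]\xi[n]$. For $k>0$ we have $b[k]W^+\subset W^+$, so (\ref{eR2}) also gives $(a*b)[0]=a[0]b[0]$. The brackets follow from (\ref{eR1}).
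\end{proof}

For a finite family $x=(x_i)$ in $A$, define $\R_x(W)$ in the same way, using only the modes of the $x_i$.

\begin{lem}\label{lgenerate}
If the $\partial x_i$ generate $\Omega$, then $\R_x=\R$.
\end{lem}

\begin{proof}
Write $\partial a=\sum_ic_i*\partial x_i$. If $x_i[k]w=0$ for all $i$ and all $k>0$, then
$$na[n]w=\sum_i\sum_{k<0}k\,x_i[k]c_i[n-k]w.$$
Downward induction on $n>0$, for all $a$ at once, gives $w\in W^+$. For $n<0$ the same formula shows that the two denominators agree.
\end{proof}

Now fix a frame of size $r$. The modes of $A\oplus B^x$ and the operators $\tau_i[0]$ commute with $x_j[n]$ for $n\ne0$, so they act on $\R_x(W)$. The modes of $A*\partial x_j$ act as zero. Hence $\R_x(W)$ is a $V_{B'}$-module. Define integers $p_r(j)$ by
$$\sum_{j\ge0}p_r(j)q^j=\prod_{n\ge1}(1-q^n)^{-2r}.$$

\begin{prop}\label{preduce}
(i) The functor $\R_x$ is exact, and $\R_x(W)=0$ only if $W=0$.

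(ii) It maps the submodules of $W$ bijectively onto the $V_{B'}$-submodules of $\R_x(W)$ that are stable under all $\tau_i[0]$.

(iii) If $W$ is graded, then $W(n)$ has a finite filtration, stable under all $a[0]$, whose quotients are the spaces $\R_x(W)(n-j)$ with multiplicities $p_r(j)$.
\end{prop}

\begin{proof}
First let $r=1$. Set $\beta=\tau-\frac12\<\tau,\tau\>*\partial x$. Then $\beta(x)=1$ and $\<\beta,\beta\>=0$, so $[\beta,\beta]=\frac12\partial\<\beta,\beta\>=0$. Thus the modes of $\beta$ commute, and $[\beta[m],x[n]]=\delta_{m+n,0}$. The algebraic Stone--von Neumann theorem (cf. [FLM, Section 1.7]) gives
\begin{equation}\label{efock}
W=\F\otimes W^\circ,\qquad \F=\C[\beta[-n],x[-n]\mid n>0],
\end{equation}
where $W^\circ$ is the common kernel of the $x[n]$ and $\beta[n]$ with $n>0$. The common kernel of these $x[n]$ alone is $\C[x[-n]\mid n>0]\otimes W^\circ$. So $\R_x(W)\cong W^\circ$, and (i) follows.

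Let $p:W\to W^\circ$ take the constant term in (\ref{efock}). For $v\in A\oplus B^x$, the mode $v[n]$ acts on $\R_x(W)=W^\circ$ as $p\circ v[n]$. For a monomial $Y\in\F$ and $w\in W^\circ$, the vector $a[0]Yw-Yp(a[0]w)$ involves only monomials with fewer factors $\beta$, or with the same factors $\beta$ and more factors $x$. This proves (iii).

By (i), the map in (ii) is injective. Let $N\subset W^\circ$ be a $V_{B'}$-submodule stable under $\tau[0]$. We show that $\F\otimes N$ is a submodule of $W$. It is stable under the nonzero modes of $x$ and $\beta$. It is also stable under $\beta[0]$, which commutes with them and agrees with $\tau[0]$ on $\R_x(W)$. A vector $u$ lies in $\F\otimes N$ if and only if $p(Xu)\in N$ for all monomials $X$ in the positive modes of $x$ and $\beta$. Let $v\in A\oplus B^x$, $Y\in\F$ and $w\in N$. In $p(Xv[n]Yw)$, move $X$ to the right and $Y$ to the left. Since $[\beta,B^x]\subset B^x$, the result is a sum of vectors $p(v'[n']w)$ with $v'\in A\oplus B^x$, and these lie in $N$. So $\F\otimes N$ is stable under $v[n]$. As $B=B^x+A*\beta$, it is a submodule by (\ref{eR2}).

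Now let $r>1$, and set $W_1=\R_{x_1}(W)$. This is a module for $B_1=B^{x_1}/A*\partial x_1$, which has the frame $x'=(x_j,\tau_j)_{j\ge2}$. The modes of $x_2,\dots,x_r$ commute with those of $x_1$ and $\beta_1$, so (\ref{efock}) gives $\R_x(W)=\R_{x'}(W_1)$. Hence (i) and (iii) follow by induction. Given $N$ as in (ii), induction provides a $V_{B_1}$-submodule $N_1\subset W_1$ with $\R_{x'}(N_1)=N$. Since $[\tau_1[0],v[n]]=((\tau_1)_0v)[n]$, the operator $\tau_1[0]$ induces a $V_{B_1}$-homomorphism $N_1\to W_1/N_1$. Its image under $\R_{x'}$ is zero, so it is zero by (i). The case $r=1$ now applies to $N_1$.
\end{proof}

\begin{coro}\label{cGJ}
For graded $W$ we have $\R_x(G(W))=G(\R_xW)$ and $\R_x(J(W))=J(\R_xW)$, where the right-hand sides are formed over $V_{B'}$.
\end{coro}

\begin{proof}
The operators $\tau_i[0]$ preserve degrees and normalize the span of the modes of $A\oplus B^x$. So they preserve $G(\R_xW)$ and $J(\R_xW)$. Now use Proposition \ref{preduce}(ii) and the equality $\R_x(W)(0)=W(0)$.
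\end{proof}

Next we construct $V_B$-modules from $V_{B'}$-modules. Let $\cS$ be the $\beta\gamma$ vertex algebra with generators $y_1,\dots,y_r$ of weight $0$ and $\eta_1,\dots,\eta_r$ of weight $1$, where $\eta_i(y_j)=\delta_{ij}$. Set $\Delta=\C[\eta_1[0],\dots,\eta_r[0]]$, on which $y_i[0]$ acts as $-\partial/\partial\eta_i[0]$. We call the polynomial degree on $\Delta$ the {\em order}.

\begin{prop}\label{pfree}
For every $V_{B'}$-module $N$ there is a $V_B$-module $\tilde N$ with $\R_x(\tilde N)=N\otimes\Delta$ and the following properties.

(i) For $v\in A\oplus B^x$, the mode $v[n]$ acts on $N\otimes\Delta$ as $v[n]\otimes1$ plus an operator lowering the order. In particular, $N\otimes1$ is a $V_{B'}$-submodule.

(ii) The operator $x_i[0]$ acts as $x_i[0]\otimes1+1\otimes y_i[0]$, and $\tau_i[0]$ acts as $1\otimes\eta_i[0]$ plus an operator that does not raise the order.

(iii) Suppose that the $\partial x_i$ generate $\Omega$, so that $B'=\h$. If $N$ is a $\hat T$-module, then $N$ is a quotient of the $\hat T$-module $\R(\tilde N)$.
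\end{prop}

\begin{proof}
The zero mode of $-\sum_ix_i\otimes\eta_i$ is a locally nilpotent derivation of $V\otimes\cS$. Its exponential restricts to a homomorphism $\phi:V\to V\otimes\cS$ with
$$\phi(a)=a,\qquad \phi(b)=b+\sum_ib(x_i)\otimes\eta_i.$$
Note that $\phi(b)(x_i-y_i)=0$.

Complete each weight space of $V\otimes\cS$ in the $y$-adic topology. The products are continuous, so we obtain a vertex algebra $V\hat\otimes\cS$. Its weight one space is
$$\Bigl(B\oplus\bigoplus_iA\eta_i\oplus\bigoplus_iA\partial y_i\Bigr)[[y]].$$
Let $D$ be the zero mode of $\sum_i\tau_i\otimes y_i$. It is a derivation, and
\begin{gather*}
Da=\sum_i\tau_i(a)y_i,\qquad Dy_j=0,\qquad D\eta_j=-\tau_j,\\
Db=\sum_i\bigl([\tau_i,b]\otimes y_i+\<\tau_i,b\>\otimes\partial y_i\bigr).
\end{gather*}
It raises by one the grading in which $y_i$ has degree $1$ and $\eta_i$ has degree $-1$. Hence $e^D$ is an automorphism of $V\hat\otimes\cS$. Since $e^D(x_i-y_i)=x_i$, the element $e^D\phi(b)$ annihilates every $x_i$. So its coefficients in $B$ lie in $B^x$. Projecting them to $B'$ gives a homomorphism of vertex algebroids, and hence a homomorphism
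$$\Psi:V_B\to V_{B'}\hat\otimes\cS.$$

Let $\cS_\Delta$ be the Fock module for $\cS$ generated by a vector killed by $y_i[n]$ for $n\ge0$ and by $\eta_i[n]$ for $n>0$. Its degree zero space is $\Delta$. Set $\tilde N=N\otimes\cS_\Delta$. The $y_i[0]$ are locally nilpotent, so the modes of $V_{B'}\hat\otimes\cS$ act on each vector by finite sums. Thus $\tilde N$ is a $V_B$-module through $\Psi$. We have $\Psi(x_i)=x_i+y_i$, and $x_i[n]=0$ on $N$ for $n\ne0$. Therefore $\R_x(\tilde N)=N\otimes\Delta$.

On this space $(v\otimes y^\alpha)[n]$ acts as $v[n]\otimes y[0]^\alpha$, and the modes of $A[[y]]\partial y_i$ act as zero. Modulo the spaces $A[[y]]\partial y_i$ we have
$$\Psi(v)\equiv\exp\Bigl(\sum_iy_i(\tau_i)_0\Bigr)v\quad(v\in A\oplus B^x),\qquad \Psi(\tau_j)\in\eta_j+B'[[y]].$$
This gives (i) and (ii).

In case (iii), $T$ acts on $N$, and $\theta=\sum_i\tau_i\otimes y_i[0]$ is a locally nilpotent operator on $N\otimes\Delta$. The formulas for $D$ show that $a$, $\xi t^n$ and $\tau_j$ act on $\R(\tilde N)$ as the conjugates by $e^\theta$ of
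$$a\otimes1,\qquad \xi t^n\otimes1,\qquad \tau_j\otimes1+1\otimes\eta_j[0].$$
These elements generate the action of $\hat T$. So $e^{-\theta}$, followed by setting all $\eta_j[0]$ equal to zero, is a $\hat T$-homomorphism onto $N$.
\end{proof}

\begin{de}
We call $B$ {\em regular} if $\Omega$ is a finitely generated projective $A$-module and the map $T\to\Hom_A(\Omega,A)$ is surjective.
\end{de}

Since $\Omega$ is generated by $\partial A$, this holds if and only if there are finitely many $f\in A$, generating the unit ideal, such that each $B_f$ has a frame for which the $\partial x_i$ generate $\Omega_f$. If $A$ is smooth and $F=\Der A$, then $\Omega=\Omega^1_A$ and $B$ is regular.

We can now prove our first theorem.

\begin{thm}\label{tregular}
For any vertex $A$-algebroid $B$, the following are equivalent:
\begin{enumerate}
\item[(1)] $B$ is regular.
\item[(2)] $\R$ is an equivalence from $\N$-graded $V_B$-modules to $\N$-graded $\hat T$-modules of level one.
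\item[(3)] $\R$ is exact on $\N$-graded $V_B$-modules.
\end{enumerate}
If they hold, $\R$ is also an equivalence between the categories of filtered modules.
\end{thm}

\begin{proof}
Assume (1). We treat graded and filtered modules together. Let $f$ run through a finite set as above. Lemma \ref{lgenerate}, applied to a finite generating set of $\Omega$, shows that $\R$ commutes with localization at $f$ and with restriction from $B_f$ to $B$. Over $A_f$ the functor $\R$ is $\R_x$ for a frame. So $\R$ is exact by Proposition \ref{preduce}. If $\R(W)=0$, then all $W_f$ vanish. Hence the $A$-module $\Sing W$ vanishes, and $W=0$. Thus $\R$ is faithful and reflects isomorphisms.

Let $N$ be a $\hat T$-submodule of $\R(W)$. By Proposition \ref{preduce} there are submodules $X^f\subset W_f$ with $\R(X^f)=N_f$. The kernel $X$ of $W\to\bigoplus_fW_f/X^f$ satisfies $\R(X)=N$ by exactness. So every submodule of $\R(W)$ comes from a submodule of $W$.

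Apply this to the graph of a homomorphism $\R(W_1)\to\R(W_2)$. We get a submodule of $W_1\oplus W_2$ that projects isomorphically onto $W_1$. Hence $\R$ is full. Its essential image is closed under finite sums, submodules and quotients. For a $\hat T$-module $N$, it contains each $N_f$ by Proposition \ref{pfree}(iii), so it contains $N\subset\bigoplus_fN_f$. This proves (2) and the last assertion.

Clearly (2) implies (3). Assume (3). We apply exactness three times, noting that $\R(V)(1)=\ker\pi/\Omega$.

First, let $\omega\in\Omega$ satisfy $\<\omega,B\>=0$. It generates a submodule $X\subset V$ with $X(0)=0$. Then $X(1)=\R(X)(1)$ injects into $\ker\pi/\Omega$, so $\omega=0$.

Second, let $W$ be the degreewise product of copies of $V$ indexed by $B$, and let $w=(b)_{b\in B}\in W(1)$. The class of $w$ lies in $\R(W/G(W))(1)=(W/G(W))(1)$, and it lifts to $\R(W)$. So $w-\sum_jb_j[-1]w_j\in W^+$ for finitely many $b_j\in B$ and $w_j\in W(0)$. Taking components, we see that the $\pi(b_j)$ generate $F$. By the first step, pairing with the $b_j$ embeds $\Omega$ in a finite free $A$-module.

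Third, for an invariant ideal $\fa$, the surjectivity of $\R(V)(1)\to\R(V/\fa V)(1)$ gives
\begin{equation}\label{esaturate}
\{\tau\in F\mid\tau(A)\subset\fa\}=\fa F.
\end{equation}

Given a prime $\fq$, choose $f$ and a frame by Lemma \ref{lframe}. Then $F_f=F'\oplus\bigoplus_iA_f\tau_i$, where $F'$ is the image of $B_f^x$. Let $\fa\subset\fq$ be the inverse image in $A$ of the invariant ideal generated by $B^x_f(A_f)$. By (\ref{esaturate}), $F'=\fa F'$. By Nakayama's lemma, $F'=0$ after $f$ is replaced by a multiple outside $\fq$. Then $\partial a-\sum_i\tau_i(a)*\partial x_i$ pairs to zero with all $b_j$, so it vanishes in $\Omega_f$. Hence $B$ is regular.
\end{proof}

\begin{rem}
A simple module is filtered if and only if it has a nonzero singular vector. So for regular $B$, the theorem matches all such simple $V_B$-modules, gradable or not, with the simple filtered $\hat T$-modules.
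\end{rem}

\section{Simple modules and the equivalence with Lie algebroid modules}

In this section $B$ need not be regular, and all $V$-modules are $\N$-graded. We first describe the modules $L(U)$, and then we determine when $M_B$ is an equivalence.

A Lie algebra $\mathfrak l$ over a commutative algebra, with an invariant symmetric form, is a vertex algebroid with $\pi=0$ and $\partial=0$. We write $L_{\mathfrak l}(U)$ for its module $L(U)$. This is the usual quotient of a generalized Verma module of level one for the affine Lie algebra $\hat{\mathfrak l}$.

\begin{thm}\label{tsimple}
Let $A$ be finitely generated and let $U$ be a simple $T$-module. Let $\fp$ be the annihilator of $U$ in $A$, let $\fq$ be an associated prime of $U$, and set $\bar A=(A/\fp)_\fq$. Then the anchor $\bar A\otimes_AT\to\Der\bar A$ has free image, of some finite rank $r$. Let $\mathfrak l$ be its kernel. The module $L(U)$ embeds in $L(U)_\fq$, and there is a frame of size $r$ over $\bar A$ such that
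$$\R_x(L(U)_\fq)\cong L_{\mathfrak l}(U_\fq).$$
In particular, $L(U)_\fq(n)$ has a finite filtration, stable under all $a[0]$, with quotients $L_{\mathfrak l}(U_\fq)(n-j)$ of multiplicities $p_r(j)$.
\end{thm}

\begin{proof}
The ideal $\fp$ is invariant. The submodule $\fp L(U)$ vanishes in degree zero, so it is zero. Since $U_\fq\ne0$, the simple module $L(U)$ embeds in $W=L(U)_\fq$. This is a module for the vertex $\bar A$-algebroid $\bar B$ obtained from $V/\fp V$ by localization. We have $G(W)=W$. Also $J(W)=0$, since every nonzero submodule of $W$ meets $L(U)$.

An invariant ideal of $A$ contained in $\fq$ kills a nonzero submodule of $U$, so it lies in $\fp$. Hence $\bar A$ has no nonzero proper invariant ideal. For the frame given by Lemma \ref{lframe}, it follows that $\bar B^x(\bar A)=0$. By (\ref{eframe}), the image of the anchor is free on the $\tau_i$, and the Lie algebroid of $\bar B'$ is $\mathfrak l$.

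By Corollary \ref{cGJ}, the $V_{\bar B'}$-module $N=\R_x(W)$ satisfies $G(N)=N$ and $J(N)=0$. The modes $a[n]$ commute with all modes on $N$. For $n>0$ they kill $N(0)$, and for $n<0$ their images lie in $J(N)$. So they vanish for $n\ne0$. Thus $N$ is a module for $\hat{\mathfrak l}$, and $N\cong L_{\mathfrak l}(U_\fq)$. The last assertion is Proposition \ref{preduce}(iii).
\end{proof}

If $\fq=\fp$, then $\bar A$ is a field. Counting dimensions over it along the filtration, we see that the character of $L(U)_\fp$ is that of $L_{\mathfrak l}(U_\fp)$ multiplied by $\prod_{n\ge1}(1-q^n)^{-2r}$.

We say that a module $W$ {\em splits} if $W=G(W)\oplus J(W)$. Our criterion for all modules to split uses the following notions.

\begin{de}\label{dconditions}
Let $\fp$ be an invariant prime, and set $\fm=\fp A_\fp$ and $K=A_\fp/\fm$. The {\em isotropy Lie algebra} $\g_\fp$ is the kernel of $K\otimes_AT\to\Der K$. It acts $K$-linearly on $\fm/\fm^2$. We call $B$ {\em nilpotent at $\fp$} if $\g_\fp$ is nilpotent and acts nilpotently on $\fm/\fm^2$. We call $B$ {\em nondegenerate at $\fp$} if
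$$\{b\in B_\fp\mid\<b,B_\fp\>\subset\fm\}=(B_\fp)_{-1}\fm,$$
where the right-hand side is spanned by the elements $b_{-1}a=a*b+\partial(b(a))$ with $b\in B_\fp$ and $a\in\fm$.
\end{de}

The inclusion $\supset$ always holds, by (\ref{eid2}). We begin with affine Lie algebras.

\begin{lem}\label{laffine}
Let $\g$ be a finite-dimensional nilpotent Lie algebra over a field $K\supset\C$, with a nondegenerate invariant symmetric form. Then every $\N$-graded $\hat\g$-module $W$ of level one splits.
\end{lem}

\begin{proof}
Take dual bases $b_i$, $b^i$ of $\g$, and set
$$C=\frac12\sum_ib_i[0]b^i[0],\qquad E=\sum_{n>0}\sum_ib_i[-n]b^i[n].$$
The Killing form vanishes, so $\sum_i\ad b_i\,\ad b^i=0$. The Sugawara formula (see [LL, Section 6.2]) then gives $[C+E,b[n]]=-nb[n]$. The operator $C$ commutes with the zero modes, and
$$[C,b[n]]=\sum_i[b_i,b][n]\,b^i[0].$$
Since $\g$ is nilpotent, $(\ad E+n)^kb[n]=(-\ad C)^kb[n]=0$ for large $k$. So $b[n]$ maps the generalized $\lambda$-eigenspace of $E$ into the generalized $(\lambda-n)$-eigenspace.

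We have $EW(d)\subset\sum_{n>0}\g[-n]W(d-n)$. By induction on $d$, the space $W(d)$ is a sum of generalized eigenspaces with eigenvalues in $\{0,\dots,d\}$. Let $X(d)$ be the one with eigenvalue $d$, and let $Y(d)$ be the sum of the others. Then $X$ and $Y$ are submodules, and $Y(0)=0$. For $d>0$ the operator $E$ is bijective on $X(d)$. So $X(d)$ is generated from lower degrees and contains no nonzero singular vector. Hence $X=G(W)$ and $Y=J(W)$.
\end{proof}

For the next two lemmas, assume that $A$ is Noetherian, that $T$ is finitely generated, and that $\fm$ is a maximal ideal with $B(A)\subset\fm$. Set $K=A/\fm$ and $\g=T/\fm T$. By (\ref{eid1}), the pairing induces a $K$-bilinear form $\kappa$ on $\g$. Consider the conditions
\begin{enumerate}
\item[(a)] $\Omega\subset B_{-1}\fm$, and $\kappa$ is nondegenerate on $\g$;
\item[(b)] $\g$ is nilpotent and acts nilpotently on $\fm/\fm^2$.
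\end{enumerate}
Since $\g=B/(\Omega+B_{-1}\fm)$, condition (a) says that $B_{-1}\fm$ is the radical of the pairing $B\times B\to K$. When it holds, $(\fm V)_{(1)}=B_{-1}\fm$, and the modules with $\fm W=0$ are exactly the $\hat\g$-modules of level one.

\begin{lem}\label{lsufficient}
If (a) and (b) hold, then every module with $\fm^{(l)}W=0$ for some $l$ splits.
\end{lem}

\begin{proof}
Say that a $\hat\g$-module $X$ is of the first kind if $X=G(X)$, and of the second kind if $X(0)=0$. By Lemma \ref{laffine}, there are no nonzero homomorphisms between modules of different kinds. We claim that every exact sequence of $V$-modules
$$0\to Y\to M\to X\to0,$$
with $X$ and $Y$ of different kinds, is split. By the same lemma, it suffices to show that $\fm M=0$.

Let $I$ be the graded ideal of those $v\in\fm V$ that act as zero on $M$, and set $Z=\fm V/I$. The modes of $\fm V$ map $M$ into $Y$ and kill $Y$. So $\fm Z=0$ by the iterate formula. Suppose that $\fm\not\subset I$. Then $Z(0)$ is a nonzero quotient of $\fm/\fm^2$. By (b), there is $a\in\fm\setminus I$ with $B(a)\subset I$. The class of $\partial a$ in $Z(1)$ is singular, and it lies in $G(Z)$ by (a). So $\partial a\in I$ by Lemma \ref{laffine}. Therefore $a[n]=0$ on $M$ for $n\ne0$, and $a[0]$ commutes with all modes. It induces a homomorphism $X\to Y$, which must be zero. Hence $a\in I$, a contradiction. This proves the claim.

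Thus $\Hom$ and ${\rm Ext}^1$ vanish between the two kinds, in both directions. The same then holds for iterated extensions of modules of each kind. Since $W$ has a finite filtration by $\hat\g$-modules, it is the direct sum of an iterated extension of modules of the first kind and one of modules of the second kind. These summands are $G(W)$ and $J(W)$.
\end{proof}

Conversely, we have:

\begin{lem}\label{lnecessary}
Suppose that $K=\C$ and that $J(M_B(U))=0$ for every simple $\g$-module $U$. Then (a) and (b) hold.
\end{lem}

\begin{proof}
For the trivial module, (\ref{edegree1}) gives $M_B(\C)(1)=B/B_{-1}\fm$. Its singular vectors come from the radical of the pairing. This proves (a).

Suppose that $\g$ is not nilpotent. Decompose it into generalized root spaces for a Cartan subalgebra $\mathfrak c$. The form is nondegenerate on $\mathfrak c$ and pairs $\g_\alpha$ with $\g_{-\alpha}$. Choose an ordering of the rational span of the roots. Let $\mathfrak n$ be the sum of the positive root spaces, let $\gamma>0$ be the largest root, and let $\gamma^\vee\in\mathfrak c$ correspond to $\gamma$ under $\kappa$. Let $e\in\g_\gamma$ be an eigenvector for $\mathfrak c$. Invariance of $\kappa$ gives
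$$[b,e]\equiv-\kappa(b,e)\gamma^\vee\pmod{\mathfrak n}\qquad\mbox{for all }b\in\g.$$
Induce from the character of $\C\gamma^\vee\oplus\mathfrak n$ with $\gamma^\vee\mapsto1$ and $\mathfrak n\mapsto0$, and take a simple quotient $U$. Let $w\in U$ be the image of the generator. In the generalized Verma $\hat\g$-module of $U$, the nonzero vector $e[-1]w$ is singular, because
$$b[1]e[-1]w=([b,e]+\kappa(b,e))w=0.$$
That module is a quotient of $M_B(U)$ with the same degree zero space. So $J(M_B(U))\ne0$, a contradiction. Hence $\g$ is nilpotent.

Suppose that $\g$ does not act nilpotently on $\fm/\fm^2$. Then there are a nonzero character $\alpha$ of $\g$ and a nonzero functional $\ell$ on $\fm/\fm^2$ with $\ell(b(a))=\alpha(b)\ell(a)$. The element $\alpha^\vee\in\g$ corresponding to $\alpha$ is nonzero and central. Choose a simple $\g$-module $U$ on which it acts as $1$. Write $\bar b$ for the class of $b$ in $\g$. For $a\in\fm$, (\ref{eid1}) and (\ref{eid2}) give
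$$\ell(\<b',b_{-1}a\>)=\kappa(\bar b',\ell(a)\bar b),\qquad \ell(\<b',\partial a\>)=\kappa(\bar b',\ell(a)\alpha^\vee).$$
By (a), there is therefore a linear map $\lambda:B_{-1}\fm\to\g$ with
$$\lambda(b_{-1}a)=\ell(a)\bar b,\qquad\lambda(\partial a)=\ell(a)\alpha^\vee\qquad(a\in\fm).$$
Extend it linearly to $B$. The map $b\otimes w\mapsto\lambda(b)w$ respects (\ref{edegree1}) for $a\in\fm$ and for $a=1$, so it is defined on $M_B(U)(1)$. It sends $a[-1]w$ to $\ell(a)w$. Hence $a[-1]w\ne0$ for some $a\in\fm$ and $w\in U$. This vector is singular, since $b[1]a[-1]w=b(a)w=0$. This contradiction proves (b).
\end{proof}

The next lemma passes from local to global information.

\begin{lem}\label{lglobal}
Let the algebra $A$ and the module $T$ be finitely generated. Suppose that, for every invariant prime $\fp$ and every $l$, all $V_{B_\fp}$-modules with $\fp^{(l)}W=0$ split. Then all $V_B$-modules split.
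\end{lem}

\begin{proof}
Fix $d\ge0$. Let $P_n$ be the $\N$-graded module freely generated by a vector of degree $n$. Set $P=\bigoplus_{n\le d}P_n$ and $\Lambda=\End(P)^{\rm op}$. For every $W$, the ring $\Lambda$ acts on
$$W_{\le d}=\bigoplus_{n\le d}W(n)=\Hom(P,W),$$
and $P_{\le d}=\Lambda$. Let $e_0,\dots,e_d\in\Lambda$ be the projections onto the degrees. Then $e_m\Lambda e_n$ is spanned by the words in the modes that lead from degree $n$ to degree $m$. Set $I=\Lambda e_0\Lambda$. We have
$$G(W)_{\le d}=IW_{\le d},\qquad J(W)_{\le d}=\{w\in W_{\le d}\mid Iw=0\}.$$
So it suffices to show, for each $d$, that the ring $I$ has an identity element.

We first establish an Artin--Rees property. Let $\fp$ be an invariant ideal, and let $\fP\subset\Lambda$ be spanned by the words containing a mode of an element of $\fp$. Call a word {\em ordered} if its raising modes stand on the left and its lowering modes on the right. An ordered word passes only through degrees at most $d$, so it is the product of its letters in $\Lambda$. By invariance, reordering does not decrease the number of letters from $\fp$. Hence $\fP^l$ is spanned by the ordered words with at least $l$ such letters, and $\fP^l=(\fp^{(l)}P)_{\le d}$.

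Choose finitely many generators $a_i$ of $A$ and $f_i$ of $\fp$, and finitely many $b_i\in B$ whose classes generate $T$. By (\ref{eR2}), the Rees ring $\bigoplus_l\fP^lt^l$ is spanned by words in the modes of the $a_i$, $tf_i$ and $b_i$. Filter it by the number of letters $b_i[n]$. By (\ref{eR1}) and (\ref{eR2}), commutators lower this filtration. So the associated graded ring is spanned by ordered words, and the symbols of $a_i[0]$, $tf_i[0]$ and $b_i[0]$ are central in it. Only finitely many raising and lowering subwords occur, so it is finite over a finitely generated central subalgebra. Therefore the Rees ring and $\Lambda$ are left and right Noetherian. As usual (cf. [MR, Section 4.2]), for finitely generated left $\Lambda$-modules $X\subset Y$ and for any $k$, it follows that
\begin{equation}\label{eAR}
X\cap\fP^lY\subset\fP^kX\quad\mbox{for large }l.
\end{equation}
The same holds for right modules.

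Let $I^\perp=\{u\in\Lambda\mid uI=0\}$. We claim that $\Gamma=\Lambda/(I+I^\perp)$ is zero. If not, take the least $j$ with $e_j\ne0$ in $\Gamma$. In $e_j\Gamma e_j$, every ordered word containing a lowering mode vanishes. So $a\mapsto a[0]$ is a ring homomorphism $A\to e_j\Gamma e_j$, and its kernel $\fa$ is a proper invariant ideal. Let $\fp$ be a minimal prime over $\fa$. It is invariant, as is every minimal prime over a differential ideal in a Noetherian $\Q$-algebra [Se]. Choose $k$ and $s\notin\fp$ with $s\fp^k\subset\fa$.

Let $q_1,\dots,q_m$ generate $I$ as a right ideal. The map $u\mapsto(uq_1,\dots,uq_m)$ from $\Lambda$ to $\Lambda^m$ has kernel $I^\perp$. Applying (\ref{eAR}) to its image, we find $l$ such that
\begin{equation}\label{eimplies}
uI\subset\fP^l\quad\mbox{implies}\quad u\in I^\perp+\fP^k.
\end{equation}

Let $\Sigma\subset\Lambda$ consist of the products of elements $a[0]$ with $a\notin\fp$. These elements are locally ad-nilpotent, so $\Sigma$ is a left and right Ore set. The ring $\bar\Lambda=\Sigma^{-1}(\Lambda/\fP^l)$ equals $W_{\le d}$ for $W=(P/\fp^{(l)}P)_\fp$. As $\Lambda$ is Noetherian, $\bar I=I\bar\Lambda=\bar\Lambda I$ is an ideal of $\bar\Lambda$. By hypothesis $W$ splits, so $\bar\Lambda$ is the direct sum of $\bar I$ and its right annihilator. Hence $\bar I$ has an identity element $\sigma^{-1}\epsilon$, with $\sigma\in\Sigma$ and $\epsilon\in I$. After multiplying $\sigma$ and $\epsilon$ on the left by an element of $\Sigma$, we have $(\sigma-\epsilon)q_i\in\fP^l$ for all $i$. By (\ref{eimplies}), $\sigma\in I+I^\perp+\fP^k$.

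In $e_j\Gamma e_j$, the element $\sigma$ is the image of some $s'\in A\setminus\fp$, and the image of $e_j\fP^ke_j$ is $\fp^ke_j\Gamma e_j$. So $ss'\in\fa\subset\fp$, a contradiction. Thus $\Gamma=0$, which means that $I$ has a left identity. The same argument with left and right exchanged gives a right identity, and the two coincide.
\end{proof}

Putting these lemmas together, we obtain the criterion.

\begin{thm}\label{tmain}
Let $A$ be a finitely generated algebra and let $B$ be any vertex $A$-algebroid. The following are equivalent:
\begin{enumerate}
\item[(1)] $M_B$ is an equivalence from the category of $T$-modules to the category of $\N$-gradable $V_B$-modules, with all homomorphisms.
\item[(2)] Every $\N$-graded $V_B$-module splits.
\item[(3)] $T$ is a finitely generated $A$-module, and $M_B(U)=L(U)$ for every simple $T$-module $U$.
\item[(4)] $T$ is a finitely generated $A$-module, and $B$ is nondegenerate and nilpotent at every invariant prime.
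\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). Then $J(M_B(U))=0$ for all $U$. So $\Sing M_B(U)=U$, and $G(W)\cong M_B(W(0))$ for all $W$. Apply (2) to $J(W)$ with its grading lowered by one, and continue. We find that $W$ is a direct sum of shifted modules $M_B(U_n)$, which proves (1). Conversely, (1) gives $\Sing M_B(U)=U$ and $W\cong M_B(\Sing W)$. Decomposing $\Sing W$ by degree gives (2).

To see that (2) implies (3), it remains to show that $T$ is finitely generated. Since $V=G(V)$, we have $J(V)=0$. So the degreewise product $W$ of copies of $V$ indexed by $B$ has $J(W)=0$, and $W=G(W)$. Thus $(b)_{b\in B}=\sum_jb_j[-1]w_j$ for finitely many $b_j\in B$ and $w_j\in W(0)$. The classes of the $b_j$ generate $T$.

From now on $T$ is finitely generated. For each invariant prime $\fp$, fix $f\notin\fp$ and a frame as in Lemma \ref{lframe}. Let $B'$ be the resulting vertex $A_f$-algebroid, so that $B'(A_f)\subset\fp A_f$. We introduce an auxiliary condition:
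\begin{enumerate}
\item[(5)] For every invariant prime $\fp$, the algebroid $B'_\fp$ satisfies (a) and (b) at the maximal ideal of $A_\fp$.
\end{enumerate}
By (\ref{eframe}), $\g_\fp=K\otimes T'$. So (b) here says exactly that $B$ is nilpotent at $\fp$.

{\em (5) implies (2).} Let $W$ be a $V_{B_\fp}$-module with $\fp^{(l)}W=0$. Then $\R_x(W)$ has the same property, so it splits by Lemma \ref{lsufficient}. By Proposition \ref{preduce} and Corollary \ref{cGJ}, $W$ splits. Now apply Lemma \ref{lglobal}.

{\em (3) implies (5).} Let $\fm\supset\fp$ be a maximal ideal of $A_f$, let $U_0$ be a simple $T'/\fm T'$-module, and set $N=M_{B'}(U_0)$. Form $\tilde N$ by Proposition \ref{pfree}. We claim that $U=\tilde N(0)=U_0\otimes\Delta$ is simple. Each $x_i$ acts on it as a scalar plus $y_i[0]$. So a nonzero $T_f$-submodule meets $U_0\otimes1$, and hence contains it. Applying the $\tau_i$, we see by induction on the order that it is all of $U$. Moreover, $f$ acts as a nonzero scalar plus a locally nilpotent operator. So $U$ is simple over $T$ as well.

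By (3), $G(\tilde N)\cong L(U)$, so $G(\tilde N)\cap J(\tilde N)=0$. By Corollary \ref{cGJ}, the same holds for $\R_x(\tilde N)$. This module contains $N=G(N)$, so $J(N)=0$. By Lemma \ref{lnecessary}, $B'$ satisfies (a) and (b) at every such $\fm$.

We now pass to the generic point of the domain $R=A_f/\fp A_f$. By (\ref{edegree1}) with $U=A_f$, the rule $b\cdot a=b_{-1}a$ makes $Q=B'/B'_{-1}(\fp A_f)$ an $R$-module. It is finitely generated, because $T'$ and $\Omega$ are. By (\ref{eid2}), the pairing induces an $R$-bilinear form on $Q$, and by (a) this form is nondegenerate on every closed fibre. So $Q$ locally has generators with invertible Gram matrix. Hence $Q$ is projective and its form is perfect. The image of $\Omega_f$ lies in the radical, so it is zero and $Q=T'/\fp T'$. Localizing at $\fp$ gives (a) for $B'_\fp$.

The Lie algebra $Q$ acts $R$-linearly on itself and on $R\otimes_A\Omega^1_A$, where $b\cdot da=d(b(a))$. The closed fibres of the latter module are the spaces $\fm/\fm^2$. Both modules are free over a dense open set, and both actions are nilpotent at all closed points. So they are nilpotent over the fraction field $K$. In characteristic zero, $\fp A_\fp/\fp^2A_\fp$ embeds in $K\otimes_A\Omega^1_A$. This gives (b).

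We have shown that (1), (2), (3) and (5) are equivalent. For the remaining implications, fix $\fp$ and replace $A$ and $B$ by $A_\fp$ and $B_\fp$. Let $\fm$ be the maximal ideal.

{\em (2) implies (4).} Nilpotence follows from (5). The quotient of $V$ by the submodule generated by $\fm\subset V_{(0)}$ is generated in degree zero, and its degree one space is $B/B_{-1}\fm$. By (2), this space has no nonzero singular vector. This is nondegeneracy at $\fp$.

{\em (4) implies (5).} We must prove (a) for $B'$. Let $b\in B^x$ satisfy $\<b,B^x\>\subset\fm$. Subtracting $\sum_i\<b,\tau_i\>*\partial x_i$, we may assume that $\<b,\tau_i\>=0$ for all $i$. Then $\<a*\tau_i,b\>=-\tau_i(b(a))\in\fm$. So $b\in B_{-1}\fm$ by nondegeneracy. We have $B=B^x+\sum_i(\tau_i)_{-1}A$, so (\ref{edegree1}) with $U=A$ gives
$$B_{-1}\fm=(B^x)_{-1}\fm+\sum_i(\tau_i)_{-1}\fm.$$
Write $b$ accordingly and apply it to the $x_j$. The components in the last sum vanish, so $b\in(B^x)_{-1}\fm$. This proves (a).
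\end{proof}

For $A=\C$ the theorem takes the following form.

\begin{coro}
Let $\g$ be any complex Lie algebra with an invariant symmetric form. Induction from $\g$-modules to $\N$-gradable $V_{\hat\g}(1,0)$-modules is an equivalence if and only if $\g$ is finite-dimensional and nilpotent and the form is nondegenerate.
\end{coro}

For instance, one may take $\g=\mathfrak n\ltimes\mathfrak n^*$ for any finite-dimensional nilpotent Lie algebra $\mathfrak n$. The Sugawara vector makes $V_{\hat\g}(1,0)$ a vertex operator algebra of CFT type, so by [GL] it satisfies the strong identity condition.

The next example shows that the equivalence can hold for algebroids that are not regular, and that the action on the conormal space matters.

\begin{exa}
Let $A=\C[x]$ and $\delta=p(x)\,d/dx$, where $p\ne0$. Regard $A$ as a vertex algebra with zero translation, and take $\cS$ with $r=1$. Embed $A$ in $A\hat\otimes\cS$ by $a\mapsto e^{y\delta}a$. This copy of $A$, together with $\eta$ and $c=\partial y$, generates a vertex algebroid $B=\eta_{-1}A\oplus c_{-1}A$, in which
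$$\eta(a)=\delta a,\quad c(a)=0,\quad\partial a=\delta a*c,\quad\<\eta,c\>=1,\quad\<\eta,\eta\>=\<c,c\>=0.$$
The element $\eta_{-1}a+c_{-1}a'$ pairs with $c$ and $\eta$ to give $a$ and $a'$. So $B$ is nondegenerate at all invariant primes. These are $0$ and the ideals $(x-\lambda)$ with $p(\lambda)=0$. At $0$ the isotropy Lie algebra vanishes. At $(x-\lambda)$ it is abelian with basis $\eta,c$, and $\eta$ acts on $\fm/\fm^2$ by $p'(\lambda)$. Hence $M_B$ is an equivalence if and only if $p$ has no simple root. On the other hand, $B$ is regular only if $p$ is constant.
\end{exa}

\begin{rem}
Theorem \ref{tmain} is false for arbitrary $A$. Let $A=\C[x^q\mid q\in\Q_{>0}]/(x)$, and let $B=\Omega^1_A$ with zero bracket, anchor and pairing. The Euler derivation shows that $B\ne0$, so $J(V)\ne0$ and (2) fails. But $T=0$, and the only prime $\fm$ satisfies $\fm=\fm^2$. Hence $B=\fm*B$, and (4) holds.
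\end{rem}

\end{document}
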